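\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Ab}{\mathbf A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\q}{\mathfrak q}
\newcommand{\ii}{\mathsf i}
\newcommand{\dd}{\mathsf d}

\begin{document}

\title[Magnetic isoperimetric inequalities at every field strength]{On isoperimetric inequalities for the magnetic Neumann and Robin Laplacians at every field strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Laplacian with a homogeneous magnetic field on a bounded simply connected planar domain of given area. We prove that, whatever the strength of the field, the disk is the unique maximizer of the Neumann eigenvalue of index $\lfloor\Phi\rfloor+2$, where $\Phi$ is the flux. For $\Phi=0$ this is Szeg\H{o}'s inequality. In a strong field the disk maximizes at least $\lfloor\frac12\sqrt\Phi\rfloor$ consecutive eigenvalues. In particular, for every $k\ge2$ there is an interval of fluxes on which it maximizes the $k$-th one. The upper end of this interval is optimal for $k\ge3$, and simple connectedness cannot be dropped. Robin conditions of both signs are also covered.
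\end{abstract}

\maketitle

\section{Introduction}

Among simply connected planar domains of given area, the disk has the largest first positive Neumann eigenvalue. This is Szeg\H{o}'s theorem \cite{S}, which Weinberger \cite{W} extended to all domains and dimensions. It is the Neumann counterpart of the Rayleigh--Faber--Krahn inequality.

Without a magnetic field, the optimality of the disk stops at this eigenvalue. The next one is maximized in the limit by two equal disks \cite{GNP}. Szeg\H{o}'s theorem does extend to the Robin condition with parameter $\alpha/|\partial\Omega|$ and $|\alpha|\le2\pi$, as shown by Freitas and Laugesen \cite{FL}.

For a homogeneous field of strength $b$, Erd\H{o}s \cite{E} proved that the disk minimizes the Dirichlet ground state energy for every $b$. The known results for the other boundary conditions are more restricted. Fournais and Helffer \cite{FH} conjectured that the disk maximizes the Neumann ground state energy among simply connected domains, and verified this for weak and for strong fields, with thresholds depending on the domain. Colbois, L\'ena, Provenzano and Savo \cite{CLPS} proved the conjecture as long as the ground state of the disk is radial. Numerically, this means that the flux
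\[
\Phi=\frac{b|\Omega|}{2\pi}
\]
is at most about $1.92$. For a negative Robin parameter and fixed perimeter, Kachmar and Lotoreichik \cite{KL} showed that the disk is a maximizer when the field is moderate and the domain satisfies a geometric condition, which was relaxed in \cite{DKL}.

For higher Neumann eigenvalues, Fournais, Frank, Goffeng, Kachmar and Sundqvist \cite{FFGKS} showed that at least $\lceil\Phi\rceil$ of them lie below the lowest Landau level $b$. Exact counts for the disk at the Landau levels are given in \cite{Ba}. We know of no earlier theorem which identifies the disk as a maximizer among all simply connected domains once the flux is large.

In this paper we obtain such a theorem for every flux. Let $\lambda_1^b\le\lambda_2^b\le\dots$ be the magnetic Neumann eigenvalues, let $\Omega$ be simply connected, and let $\cB$ be the disk of the same area. We prove that
\begin{equation}\label{eq:intro}
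\lambda_k^b(\Omega)\le\lambda_k^b(\cB)
\qquad\text{if}\qquad
0<k-1-\Phi\le\max\big\{1,\tfrac12\sqrt\Phi\big\},
\end{equation}
with equality only for the disk. Every $b\ge0$ admits at least one such index, namely $k=\lfloor\Phi\rfloor+2$, which labels the first eigenvalue of the disk above the Landau level. Conversely, every $k\ge2$ is covered for $k-2\le\Phi<k-1$. The case $b=0$ is Szeg\H{o}'s theorem. We also prove the inequality for every $k$ with $b\le\lambda^b_k(\cB)\le2b$.

The bound behind \eqref{eq:intro} allows Robin conditions. It extends the theorem of \cite{FL} to magnetic fields, and at every flux it yields an isoperimetric inequality for the lowest Robin eigenvalue in an explicit range of the boundary parameter. It does not settle the conjecture of \cite{FH}.

Our test functions have up to $k-1$ vortices at arbitrary positions. We start from a state $v$ of the lowest Landau level whose modulus is one on $\partial\Omega$; such states are parametrized by Blaschke products. We keep the phase of $v$ and change its modulus along the level lines of $|v|$. The resulting energy bound does not depend on where the vortices are. The Borsuk--Ulam theorem then places them so that the test function is orthogonal to the first $k-1$ eigenfunctions.

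Several ingredients come from earlier work. The states $v$ are the zero modes of Aharonov and Casher \cite{AC}. The method of prescribed level lines \cite{PoS} was applied with the torsion function in \cite{CLPS}, and with a Green function in \cite{CPS,PS}. In particular, Provenzano and Savo \cite{PS} used it to prove Szeg\H{o}'s inequality on the sphere. The idea of transplanting a logarithmic derivative by area goes back to Bossel \cite{Bo}. The new points are the use of many vortices at once, the uniformity of the estimate in their positions, and the observation that this estimate is sharp for the disk in a strong field.

Section~\ref{sec:op} fixes the notation, and Section~\ref{sec:disk} analyses the disk. The main results, Theorems~\ref{thm:bound} and~\ref{thm:neu}, are stated and proved in Section~\ref{sec:ipi}. Section~\ref{sec:sharp} shows what happens at integer flux and for domains with a hole. Two appendices contain a continuity property of Blaschke products and the ordering of the eigenvalues of the disk for small flux.

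\section{The magnetic Robin Laplacian and the lowest Landau level}\label{sec:op}

Let $\Omega\subset\R^2\simeq\C$ be a bounded Lipschitz domain. For $b\ge0$ and $\beta\in\R$ consider the closed semi-bounded form
\[
\q_\Omega^{\beta,b}[u]:=\|(\nabla-\ii b\Ab)u\|^2_{L^2(\Omega)}+\beta\|u\|^2_{L^2(\partial\Omega)},
\qquad u\in H^1(\Omega),
\]
where $\Ab(x)=\frac12(-x_2,x_1)$. The associated operator has discrete spectrum
$\lambda_1^{\beta,b}(\Omega)\le\lambda_2^{\beta,b}(\Omega)\le\dots$, counted with multiplicity. For the Neumann condition we write $\lambda_k^b:=\lambda_k^{0,b}$. If $u\ne0$ is orthogonal in $L^2(\Omega)$ to the first $m$ eigenfunctions, then
\begin{equation}\label{eq:minmax}
\lambda_{m+1}^{\beta,b}(\Omega)\le\frac{\q_\Omega^{\beta,b}[u]}{\|u\|_{L^2(\Omega)}^2}.
\end{equation}
Throughout, $\cB$ is the disk centred at the origin with $|\cB|=|\Omega|$, and $R$ is its radius. Thus $\Phi=bR^2/2$.

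Let $H\not\equiv0$ be holomorphic in $\Omega$, with zeros $z_j$ repeated according to multiplicity. Put
\[
v:=e^{-b|z|^2/4}H,\qquad\phi:=\log|v|.
\]
With $\nabla^\perp=(-\partial_2,\partial_1)$, the Cauchy--Riemann equations give $\nabla\arg v-b\Ab=\nabla^\perp\phi$. Moreover,
\begin{equation}\label{eq:phi}
\Delta\phi=2\pi\sum_j\delta_{z_j}-b,\qquad-(\nabla-\ii b\Ab)^2v=bv.
\end{equation}
If $G$ is real and locally Lipschitz, then $u=G(\phi)\,v/|v|$ satisfies, almost everywhere,
\begin{equation}\label{eq:density}
|(\nabla-\ii b\Ab)u|^2=\big(G'(\phi)^2+G(\phi)^2\big)|\nabla\phi|^2 .
\end{equation}

\section{The spectrum of the disk}\label{sec:disk}

\subsection*{Fiber operators}
Separation of variables splits the problem on $\cB$ into the Sturm--Liouville problems
\begin{equation}\label{eq:ode}
-\frac1r(rf')'+V_mf=\mu f,\qquad V_m(r):=\Big(\frac mr-\frac{br}2\Big)^2,\qquad m\in\mathbb Z,
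\end{equation}
on $(0,R)$, with $f$ bounded and $f'(R)=-\beta f(R)$; see \cite[Sec.~3]{KL}. We denote their eigenvalues by $\mu_{1,m}^{\beta,b}<\mu_{2,m}^{\beta,b}<\dots$ and often omit the superscripts. The $n$-th eigenfunction has $n-1$ zeros in $(0,R)$. It equals $r^{|m|}$ times an entire function of $r^2$ which does not vanish at the origin. Comparing the potentials gives
\begin{equation}\label{eq:order}
\begin{gathered}
\mu_{n,-m}=\mu_{n,m}+2mb,\qquad \mu_{1,-m}<\mu_{1,-m-1}\quad(m\ge0),\\
\mu_{1,m}<\mu_{1,m+1}\quad(m\ge\Phi).
\end{gathered}
\end{equation}
For $m\ge0$ and $\tau=br^2/2$, the functions
\begin{equation}\label{eq:explicit}
g_m:=r^me^{-\tau/2}\qquad\text{and}\qquad(m+1-\tau)\,g_m
\end{equation}
solve the differential equation \eqref{eq:ode} with $\mu=b$ and $\mu=3b$, respectively.

\subsection*{Structure of the fiber ground states}
Fix $m\ge0$. Let $f>0$ be the eigenfunction of $\mu:=\mu_{1,m}^{\beta,b}$. As functions of the area $a=\pi r^2\in[0,|\Omega|]$, define
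\[
S(a):=2\pi\,\frac{rf'(r)}{f(r)},\qquad \Xi(a):=2\pi\,\frac{rg_m'(r)}{g_m(r)}=2\pi m-ba.
\]
Then $S$ is smooth, and \eqref{eq:ode} becomes
\begin{equation}\label{eq:riccati}
S'=\frac{\Xi^2-S^2}{4\pi a}-\mu,\qquad S(0)=2\pi m,\qquad S(|\Omega|)=-2\pi R\beta .
\end{equation}

\begin{prop}\label{prop:S}
The following hold.
\begin{enumerate}
\item[(i)] The number $\mu-b$ has the same sign as $m-\Phi+\beta R$.
\item[(ii)] Assume that $m=0$ or $m\ge\Phi$, and that $|\beta|R\le|m-\Phi|$. Then $|S|\le|\Xi|$ on $(0,|\Omega|]$. This inequality is everywhere strict if $|\beta|R<|m-\Phi|$.
\end{enumerate}
\end{prop}

\begin{proof}
Differentiating with respect to $a$ and using \eqref{eq:riccati}, we find
\[
\big((S-\Xi)fg_m\big)'=(b-\mu)fg_m,\qquad
\big((S+\Xi)f/g_m\big)'=-(b+\mu)f/g_m .
\]
Hence each of the two products is constant or strictly monotone. At $a=0$ the first one vanishes. The second one vanishes there if $m=0$ and is positive if $m\ge1$. Since $\Xi(|\Omega|)=2\pi(m-\Phi)$, evaluating the first product at $a=|\Omega|$ gives (i).

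Under the assumptions of (ii), at $a=|\Omega|$ we have $S-\Xi\le0\le S+\Xi$ if $m\ge1$, and $S+\Xi\le0\le S-\Xi$ if $m=0$. A monotone function lies between its values at the endpoints. So these inequalities hold on $(0,|\Omega|]$, and they are strict there if they are strict at $a=|\Omega|$.
\end{proof}

\subsection*{Ordering of the Neumann eigenvalues}
We now take $\beta=0$ and determine when $\mu_{1,m}$ is the $(m+1)$-th eigenvalue of the disk. The next lemma keeps the second eigenvalues of the fibers above $2b$.

\begin{lem}\label{lem:lyap}
Let $b>0$, $m\ge0$ and $\mu\le2b$. Let $f\not\equiv0$ be a real solution of the differential equation \eqref{eq:ode}. If $f(r_0)=0$ and $br_0^2/2\ge m+1$, then $f'$ has no zero in $[r_0,\infty)$.
\end{lem}

\begin{proof}
By scaling we may take $b=1$. Put $n=m+1$ and $r_*=\sqrt{2n}\le r_0$. Suppose that $r_1>r_0$ is the first zero of $f'$, and that $f'>0$ on $[r_0,r_1)$. Let $M$ be the maximum of $rf'$ on $[r_0,r_1]$. On this interval
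\[
0\le f(r)\le M\log(r/r_*),\qquad rf'(r)=\int_r^{r_1}(\mu-V_m)f\,s\,\dd s .
\]
It follows that
\[
1\le I:=\int_{r_*}^\infty(2-V_m)_+\,r\log(r/r_*)\,\dd r .
\]
Substitute $r=\sqrt2\,\rho$ with $\rho=\sqrt n+w$. Then $2V_m=\big(2w+(1-w^2)/\rho\big)^2$, and therefore
\[
4-2V_m\le4(1-w^2)\Big(1-\frac w\rho\Big)=4(1-w^2)\frac{\sqrt n}\rho .
\]
This yields the contradiction
\[
I\le\int_0^14(1-w^2)\sqrt n\,\log\Big(1+\frac w{\sqrt n}\Big)\dd w<\int_0^14(1-w^2)w\,\dd w=1.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:order}
Let $\beta=0$.
\begin{enumerate}
\item[(i)] If $b>0$ and $b\le\lambda_k^b(\cB)\le2b$, then $k-1\ge\Phi$ and $\lambda_k^b(\cB)=\mu_{1,k-1}$. This eigenvalue is simple.
\item[(ii)] If $m\ge1$ and $0\le m-\Phi\le\max\{1,\frac12\sqrt\Phi\}$, then $\lambda_{m+1}^b(\cB)=\mu_{1,m}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{eq:order}, all eigenvalues with $m<0$ exceed $2b$. Suppose that $\mu_{2,m}\le2b$ for some $m\ge0$. The eigenfunction has a zero $r_0\in(0,R)$, and Sturm comparison with the second function in \eqref{eq:explicit} gives $br_0^2/2>m+1$. Lemma~\ref{lem:lyap} then contradicts $f'(R)=0$.

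Thus every eigenvalue not exceeding $2b$ is of the form $\mu_{1,m}$ with $m\ge0$. By Proposition~\ref{prop:S}\,(i), those with $m<\Phi$ lie below $b$. The others are at least $b$ and increase strictly with $m$. This proves (i).

(ii) For $b>0$, the test function $g_m$ gives
\begin{equation}\label{eq:trial}
\mu_{1,m}\le b+b\,\frac{m-\Phi}{T_m(\Phi)},
\end{equation}
where
\[
T_m(\tau):=\tau^{-m}e^\tau\int_0^\tau s^me^{-s}\,\dd s=\sum_{j\ge1}\frac{\tau^j}{(m+1)\cdots(m+j)} .
\]
We have $T_m'+(m/\tau-1)T_m=1$. Let $D=m-\tau+\sqrt\tau+1$ for $0<\tau\le m$. Since $D'\ge-1$ and $D\ge\sqrt\tau$,
\[
\Big(\frac\tau D\Big)'+\Big(\frac m\tau-1\Big)\frac\tau D\le\frac1D+\frac\tau{D^2}+\frac{m-\tau}D\le1 .
\]
Multiplying by $\tau^me^{-\tau}$ and integrating, we get $T_m\ge\tau/D$.

If $\Phi\ge4$, then $m-\Phi\le\frac12\sqrt\Phi$, and so
\[
(m-\Phi)D(\Phi)\le\tfrac34\Phi+\tfrac12\sqrt\Phi\le\Phi .
\]
Hence $b\le\mu_{1,m}\le2b$, and the proof of (i) shows that $\mu_{1,m}=\lambda^b_{m+1}(\cB)$. If $\Phi<4$, then $m\le4$ and $m-1\le\Phi\le m$. These four cases are treated in Appendix~\ref{app:small}.
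\end{proof}

\section{The isoperimetric inequalities}\label{sec:ipi}

In this section $\Omega$ is simply connected. We first build the test functions and then state and prove the main results.

Let $\varphi\colon\Omega\to\D$ be a conformal map onto the unit disk. Let $\psi\in H_0^1(\Omega)\cap C(\overline\Omega)$ solve $-\Delta\psi=b$. The function $\psi+b|z|^2/4$ is harmonic, so it is the real part of a holomorphic function $h$. Given a Blaschke product $B$ of degree $n\ge0$, where degree zero means a unimodular constant, we put
\begin{equation}\label{eq:vB}
v_B:=e^{h-b|z|^2/4}\,B\circ\varphi,\qquad\phi:=\log|v_B|=\psi+\log|B\circ\varphi| .
\end{equation}
This is a function of the type considered in Section~\ref{sec:op}, and it has $n$ zeros. Outside any neighbourhood of these zeros, $\phi$ is bounded and has a square integrable gradient. It tends to $0$ at $\partial\Omega$, and it may take both signs in $\Omega$. Define
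\[
\Omega_t:=\{\phi<t\},\qquad a(t):=|\Omega_t|\quad(t<0),\qquad a_*:=|\{\phi<0\}| .
\]
In the next three lemmas we fix an integer $m\ge\max\{1,\Phi\}$, and $S$, $\Xi$ and $\mu$ are as in Section~\ref{sec:disk}. Note that $\Xi>0$ on $[0,|\Omega|)$.

\begin{lem}\label{lem:level}
Let $1\le n\le m$. Then $a$ is locally absolutely continuous and $0<a<|\Omega|$. For almost every $t<0$,
\begin{equation}\label{eq:level}
\int_{\partial\Omega_t}|\nabla\phi|\,\dd\cH^1\le\Xi(a(t)),\qquad\Xi(a(t))\,a'(t)\ge4\pi a(t).
\end{equation}
If $a_*=|\Omega|$ and the second inequality is an equality for almost all $t$ in some interval $(t_0,0)$, then $\Omega$ is a disk.
\end{lem}

\begin{proof}
The set $\Omega_t$ is relatively compact in $\Omega$ and contains all zeros of $v_B$. Away from these zeros $\phi$ is real analytic and not constant, so $\nabla\phi\ne0$ almost everywhere. By the co-area formula, $a$ is locally absolutely continuous and $a'(t)=\int_{\partial\Omega_t}|\nabla\phi|^{-1}\dd\cH^1$.

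For a regular value $t$, the divergence theorem and \eqref{eq:phi} give
\[
\int_{\partial\Omega_t}|\nabla\phi|\,\dd\cH^1=2\pi n-ba(t)\le\Xi(a(t)).
\]
The Cauchy--Schwarz inequality and the isoperimetric inequality yield
\[
\Xi(a)\,a'\ge|\partial\Omega_t|^2\ge4\pi a .
\]
Equality forces $\Omega_t$ to be a disk. Under the last assumption of the lemma, $\{\phi<0\}$ is thus an increasing union of disks, and hence a disk. It has full measure in the open set $\Omega$, so it coincides with $\Omega$.
\end{proof}

Now let $|\beta|R\le m-\Phi$. By Proposition~\ref{prop:S} we have $\mu\ge b$, and
\[
\sigma:=S/\Xi
\]
is continuous on $[0,|\Omega|)$, with $|\sigma|\le1$ and $\sigma(0)=1$. For $B$ of degree $n\le m$ we define the test function
\begin{equation}\label{eq:test}
u_B:=G(\phi)\,\frac{v_B}{|v_B|},\qquad
G(t):=\begin{cases}\exp\big(-\int_t^0\sigma(a(s))\,\dd s\big),&t<0,\\[0.5ex] e^t,&t\ge0.\end{cases}
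\end{equation}
If $\Omega=\cB$ and all $m$ zeros sit at the origin, then $u_B$ is a multiple of the eigenfunction $f(r)e^{\ii m\theta}$.

\begin{lem}\label{lem:energy}
The functions $u_B$ are bounded uniformly in $B$, belong to $H^1(\Omega)$, and satisfy $|u_B|=1$ on $\partial\Omega$. Moreover,
\begin{equation}\label{eq:energy}
\int_\Omega\big(|(\nabla-\ii b\Ab)u_B|^2-\mu|u_B|^2\big)\,\dd x\le-2\pi R\beta .
\end{equation}
The inequality is strict if $|\beta|R<m-\Phi$ and $\Omega$ is not a disk.
\end{lem}

\begin{proof}
By \eqref{eq:level} and $\Xi\le2\pi m$ we have $a(t)\le|\Omega|e^{2t/m}$; if $n=0$, then $a\equiv0$. Hence $\sigma(a(t))\ge\frac12$ for all $t$ below a level which does not depend on $B$. It follows that
\begin{equation}\label{eq:Gbound}
G(t)\le Ce^{t/2}\qquad(t\le0)
\end{equation}
with $C$ independent of $B$. Since $\phi\le\psi$, the uniform bound follows.

By \eqref{eq:density}, \eqref{eq:level}, \eqref{eq:Gbound} and the co-area formula, the magnetic gradient of $u_B$ is square integrable on $\{\phi<0\}$. The same holds on $\{\phi\ge0\}$, which stays away from the zeros. As $u_B$ is bounded and locally Lipschitz outside a finite set, it belongs to $H^1(\Omega)$. Its modulus tends to $G(0)=1$ at the boundary.

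Write the integral in \eqref{eq:energy} as $I_++I_-$, corresponding to the sets $\{\phi\ge0\}$ and $\{\phi<0\}$. Testing \eqref{eq:phi} with $e^{2\phi_+}-1\in H^1_0(\Omega)$, which vanishes near the zeros, gives
\[
\int_{\{\phi\ge0\}}2e^{2\phi}|\nabla\phi|^2\,\dd x=b\int_{\{\phi\ge0\}}(e^{2\phi}-1)\,\dd x .
\]
Since $\mu\ge b$, we obtain
\begin{equation}\label{eq:Iplus}
I_+=-(\mu-b)\int_{\{\phi\ge0\}}(e^{2\phi}-1)\,\dd x-\mu(|\Omega|-a_*)\le-\mu(|\Omega|-a_*).
\end{equation}

Next let $n\ge1$. In the following formulas $\sigma$, $S$ and $\Xi$ are evaluated at $a(t)$. We have $G'=\sigma G$ for $t<0$. Thus \eqref{eq:density}, the co-area formula and \eqref{eq:level} give
\[
I_-\le\int_{-\infty}^0G^2\big[(1+\sigma^2)\,\Xi-\mu a'\big]\,\dd t .
\]
On the other hand, by \eqref{eq:riccati},
\begin{equation}\label{eq:key}
\frac{\dd}{\dd t}\big(G^2S\big)=G^2\Big[2\sigma^2\,\Xi+\frac{(1-\sigma^2)\,\Xi^2}{4\pi a}\,a'-\mu a'\Big].
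\end{equation}
The product $G^2S$ tends to $0$ as $t\to-\infty$ and to $S(a_*)$ as $t\to0^-$. Subtracting, we get
\begin{equation}\label{eq:Iminus}
I_-\le S(a_*)-J_1,\qquad J_1:=\int_{-\infty}^0G^2(1-\sigma^2)\,\Xi\,\Big(\frac{\Xi\,a'}{4\pi a}-1\Big)\dd t,
\end{equation}
and $J_1\ge0$ by \eqref{eq:level}. If $n=0$, then $a_*=0$ and $I_-=0$, so \eqref{eq:Iminus} holds with $J_1:=0$.

Finally, integrating \eqref{eq:riccati} over $(a_*,|\Omega|)$ gives
\[
S(a_*)-\mu(|\Omega|-a_*)=-2\pi R\beta-J_2,\qquad J_2:=\int_{a_*}^{|\Omega|}\frac{\Xi^2-S^2}{4\pi a}\,\dd a\ge0 .
\]
Adding \eqref{eq:Iplus} and \eqref{eq:Iminus}, we arrive at
\[
I_++I_-\le-2\pi R\beta-J_1-J_2 .
\]

If $|\beta|R<m-\Phi$, then $|\sigma|<1$ on $(0,|\Omega|)$. In this case $J_2=0$ forces $a_*=|\Omega|$, and in particular $n\ge1$. If also $J_1=0$, then $\Omega$ is a disk by Lemma~\ref{lem:level}.
\end{proof}

The estimate \eqref{eq:energy} holds wherever the zeros are. We use this freedom to impose $m$ orthogonality conditions.

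\begin{lem}\label{lem:BU}
For any $w_1,\dots,w_m\in L^2(\Omega)$ there is a Blaschke product $B$ of degree at most $m$ such that $u_B$ is orthogonal to $w_1,\dots,w_m$.
\end{lem}

\begin{proof}
Let $p\ne0$ be a polynomial of degree at most $m$. Denote by $B_p$ the finite Blaschke product which has the same zeros as $p$ in $\D$, with multiplicities, and is normalized by $(p/B_p)(0)>0$. Then $B_{-p}=-B_p$, and hence $u_{B_{-p}}=-u_{B_p}$.

We claim that $p\mapsto u_{B_p}$ is continuous with values in $L^2(\Omega)$. Let $p_i\to p$, and mark the objects built from $B_{p_i}$ by the index $i$. By Appendix~\ref{app:B}, $B_{p_i}\to B_p$ pointwise in $\D$. So $\phi_i\to\phi$ and $v_i/|v_i|\to v/|v|$ outside a finite set. For $t<0$ the set $\{\phi=t\}$ has measure zero, and thus $a_i(t)\to a(t)<|\Omega|$. Since $\sigma$ is bounded and continuous on $[0,|\Omega|)$, we get $G_i\to G$ locally uniformly. Therefore $u_{B_{p_i}}\to u_{B_p}$ almost everywhere. The uniform bound in Lemma~\ref{lem:energy} gives convergence in $L^2(\Omega)$.

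The polynomials with coefficient vector of norm one form the sphere $\mathbb S^{2m+1}$. The map
\[
\mathbb S^{2m+1}\ni p\longmapsto\big((u_{B_p},w_j)_{L^2(\Omega)}\big)_{j=1}^m\in\C^m\simeq\R^{2m}
\]
is continuous and odd. By the Borsuk--Ulam theorem, a continuous odd map $\mathbb S^N\to\R^M$ with $M\le N$ has a zero.
\end{proof}

We can now state the main results. The first compares an arbitrary simply connected domain with a single fiber of the disk.

\begin{thm}\label{thm:bound}
Let $\Omega\subset\R^2$ be a bounded simply connected Lipschitz domain, let $\cB$ be the disk of the same area, with radius $R$, and let $b\ge0$. Let $m\ge0$ be an integer such that $m=0$ or $m\ge\Phi$. Assume that $\beta,\beta_\Omega\in\R$ satisfy
\[
|\beta|R\le|m-\Phi|\qquad\text{and}\qquad\beta_\Omega|\partial\Omega|\le\beta|\partial\cB| .
\]
Then
\[
\lambda_{m+1}^{\beta_\Omega,b}(\Omega)\le\mu_{1,m}^{\beta,b}.
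\]
The inequality is strict if $|\beta|R<|m-\Phi|$ and $\Omega$ is not a disk.
\end{thm}

For $\beta\le0$ one may take $\beta_\Omega=\beta$, because $|\partial\Omega|\ge|\partial\cB|$. Taking $\beta=\beta_\Omega=0$ and $m=k-1$, and using Proposition~\ref{prop:order}, we obtain the following theorem.

\begin{thm}\label{thm:neu}
Let $\Omega$ and $\cB$ be as in Theorem~\ref{thm:bound}, and let $b\ge0$ and $k\ge2$. Assume that
\[
0\le k-1-\Phi\le\max\big\{1,\tfrac12\sqrt\Phi\big\}\qquad\text{or}\qquad b\le\lambda_k^b(\cB)\le2b .
\]
Then
\[
\lambda_k^b(\Omega)\le\lambda_k^b(\cB).
\]
If $\Phi\ne k-1$, equality holds if and only if $\Omega$ is a disk. In particular, for every $b\ge0$ the disk is the unique maximizer of $\lambda^b_{\lfloor\Phi\rfloor+2}$.
\end{thm}

For the first two Robin eigenvalues we get the next corollary. Part (ii) with $b=0$ is the inequality of \cite{FL}.

\begin{cor}\label{cor:robin}
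Let $\Omega$ and $\cB$ be as in Theorem~\ref{thm:bound}, and let $\beta_\Omega|\partial\Omega|\le\beta|\partial\cB|$.
\begin{enumerate}
\item[(i)] If $\max\{-\Phi,\Phi-1\}\le\beta R\le\Phi$, then $\lambda_1^{\beta_\Omega,b}(\Omega)\le\lambda_1^{\beta,b}(\cB)$.
\item[(ii)] If $|\beta|R\le1-\Phi$, then $\lambda_2^{\beta_\Omega,b}(\Omega)\le\lambda_2^{\beta,b}(\cB)$.
\end{enumerate}
\end{cor}

Indeed, in case (i) Proposition~\ref{prop:S}\,(i) and \eqref{eq:order} give $\mu_{1,0}\le b\le\mu_{1,m}$ for all $m\ne0$. Hence $\lambda_1^{\beta,b}(\cB)=\mu_{1,0}$. In case (ii) we have $\mu_{1,1}\le\lambda_2^{\beta,b}(\cB)$ by Appendix~\ref{app:small}.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let first $m\ge1$. By Lemma~\ref{lem:BU}, we can choose $B$ so that $u_B$ is orthogonal to the first $m$ eigenfunctions of $\q_\Omega^{\beta_\Omega,b}$. By Lemma~\ref{lem:energy}, with $\mu=\mu_{1,m}^{\beta,b}$,
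\begin{equation}\label{eq:final}
\q_\Omega^{\beta_\Omega,b}[u_B]-\mu\|u_B\|^2_{L^2(\Omega)}\le-2\pi R\beta+\beta_\Omega|\partial\Omega|\le0 .
\end{equation}
The first inequality is strict under the additional assumptions of the theorem. The claim follows from \eqref{eq:minmax}.

Now let $m=0$. If $b=0$, then $\beta=0$, and the constant test function gives the claim. For $b>0$ we argue as in \cite{CLPS}, using the level lines of $\psi$. Take $B=1$, so that $\phi=\psi>0$. For $0<t<t_*:=\max\psi$, redefine
\[
a(t):=|\{\psi>t\}|,\qquad G(t):=\exp\int_0^t\sigma(a(s))\,\dd s .
\]
Here $\Xi(a)=-ba$, and $\sigma=S/\Xi$ takes values in $[-1,1]$ by Proposition~\ref{prop:S}. As in Lemma~\ref{lem:level},
\[
\int_{\{\psi=t\}}|\nabla\psi|\,\dd\cH^1=-\Xi(a(t)),\qquad\Xi(a)\,a'\ge4\pi a,
\]
and equality for almost all $t$ in the second relation implies that $\Omega$ is a disk.

The function $u=G(\psi)v_1/|v_1|$ lies in $H^1(\Omega)$ and has modulus one on $\partial\Omega$. Identity \eqref{eq:key} still holds, and $G^2S$ vanishes at $t_*$. Hence
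\begin{align*}
\int_\Omega\big(|(\nabla-\ii b\Ab)u|^2-\mu|u|^2\big)\,\dd x
&=-\int_0^{t_*}G^2\big[(1+\sigma^2)\,\Xi-\mu a'\big]\dd t\\
&=-2\pi R\beta-\int_0^{t_*}G^2(1-\sigma^2)\,|\Xi|\Big(\frac{\Xi\,a'}{4\pi a}-1\Big)\dd t .
\end{align*}
The last integral is non-negative. It is positive if $|\beta|R<\Phi$ and $\Omega$ is not a disk. We conclude as in \eqref{eq:final}.
\end{proof}

\begin{remark}
For $1\le m<\Phi$ and $\beta=0$, the function $\Xi$ changes sign and $|S|\le|\Xi|$ fails near its zero. This is why the argument does not reach the conjecture of \cite{FH} when the ground state of the disk is not radial.
\end{remark}

\section{Integer flux, holes, and the limits of the inequality}\label{sec:sharp}

In this section $\beta=0$. We show that neither the condition $\Phi\le k-1$ nor simple connectedness can be removed from Theorem~\ref{thm:neu}.

At $\Phi=k-1$ the disk shares the maximum with other domains, and beyond this flux they overtake it. Our examples are quadrature domains in the sense of \cite{AS}.

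\begin{prop}\label{prop:integer}
For every $m\ge2$ there is a simply connected domain $\Omega$ with analytic boundary, different from a disk, such that
\[
\lambda_{m+1}^b(\Omega)=\lambda_{m+1}^b(\cB)=b\qquad\text{for }\Phi=m,
\]
and $\lambda_{m+1}^b(\Omega)>\lambda_{m+1}^b(\cB)$ for all $\Phi>m$ close enough to $m$.
\end{prop}

\begin{proof}
Let $\Omega=F(\D)$, where $F(\zeta)=c\zeta/(1-\varepsilon\zeta^m)$, $\varepsilon>0$ is small, and $c>0$ is chosen so that $|\Omega|=\pi R^2$. Then $F$ is univalent near $\overline\D$. It is not a M\"obius map, so $\Omega$ is not a disk.

On $|\zeta|=1$ we have $\overline F=c\zeta^{m-1}/(\zeta^m-\varepsilon)$. Let $\zeta_1,\dots,\zeta_m$ be the $m$-th roots of $\varepsilon$, and put $z_j=F(\zeta_j)$. The numbers $F'(\zeta_j)$ are all equal. For $H$ holomorphic near $\overline\Omega$, the residue theorem therefore gives
\begin{equation}\label{eq:quad}
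\int_\Omega H\,\dd x=\frac1{2\ii}\oint_{|\zeta|=1}(H\circ F)\,\overline F\,F'\,\dd\zeta=\frac{|\Omega|}m\sum_{j=1}^mH(z_j),
\end{equation}
where the constant is identified by taking $H=1$.

Let $\Phi=m$. Define $v=v_B$ and $\phi$ by \eqref{eq:vB}, with $\varphi=F^{-1}$ and with $B$ vanishing at the points $\zeta_j$. Green's formula, \eqref{eq:phi} and \eqref{eq:quad} give
\[
\int_{\partial\Omega}H\,\partial_\nu\phi\,\dd\cH^1=2\pi\sum_jH(z_j)-b\int_\Omega H\,\dd x=0 .
\]
Taking $H=\varphi^n$ for all $n\ge0$, we see that the real function $\partial_\nu\phi$ vanishes. Thus $\nabla\phi=0$ on $\partial\Omega$. By \eqref{eq:phi} and \eqref{eq:density}, $v$ is a Neumann eigenfunction with eigenvalue $b$.

For the disk, $b=\lambda_{m+1}^b(\cB)$ is simple by Propositions~\ref{prop:S} and~\ref{prop:order}. As $\varepsilon\to0$ we have $F\to R\zeta$ in $C^1(\overline\D)$, so the eigenvalues of $\Omega$ converge to those of $\cB$ by the min-max principle. Hence, for small $\varepsilon$, the eigenvalue $b$ of $\Omega$ is simple and equals $\lambda_{m+1}^b(\Omega)$. The Feynman--Hellmann formula gives, at $\Phi=m$,
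\begin{equation}\label{eq:FHe}
\frac{\dd}{\dd b}\lambda_{m+1}^b(\Omega)
=-\frac1{\|v\|^2}\int_\Omega\Ab\cdot\nabla^\perp(e^{2\phi}-1)\,\dd x
=1-\frac{|\Omega|}{\|v\|^2}.
\end{equation}
The same formula holds for the disk, with $B=\zeta^m$. We mark the corresponding objects by $\circ$.

Integrating \eqref{eq:level} over $(t,0)$ and using the last statement of Lemma~\ref{lem:level}, we find
\[
\int_{a(t)}^{|\Omega|}\frac{\Xi(s)}{4\pi s}\,\dd s>-t=\int_{a_\circ(t)}^{|\Omega|}\frac{\Xi(s)}{4\pi s}\,\dd s\qquad(t<0).
\]
So $a(t)<a_\circ(t)$. Since $\phi_\circ\le0$, it follows that
\[
\|v\|^2\ge\int_{-\infty}^02e^{2t}\big(|\Omega|-a(t)\big)\dd t>\int_{-\infty}^02e^{2t}\big(|\Omega|-a_\circ(t)\big)\dd t=\|v_\circ\|^2 .
\]
The derivative \eqref{eq:FHe} is therefore larger for $\Omega$ than for $\cB$, which proves the claim.
\end{proof}

A single small hole destroys the inequality when the flux is large.

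\begin{prop}\label{prop:hole}
For every sufficiently large integer $m$ there is an annulus $\Omega$ such that $\lambda_{m+1}^b(\Omega)>\lambda_{m+1}^b(\cB)$ for all $\Phi$ close enough to $m$.
\end{prop}

\begin{proof}
Take $b=1$, $\delta=e^{-8}$, $\tau=r^2/2$ and $\Omega=\{\delta<\tau<\delta+m\}$. Then $\Phi=m$ and $\lambda_{m+1}^b(\cB)=1$. By continuity in $b$, it suffices to show that $\Omega$ has at most $m$ eigenvalues not exceeding $1$.

For angular momentum $j\ge0$, the solution of \eqref{eq:ode} with $\mu=1$ and $f'=0$ on the inner circle is $f=g_jw$, where
\[
w=1+c_j\int_\delta^\tau\frac{e^s}{2s^{j+1}}\,\dd s,\qquad c_j=(\delta-j)\delta^je^{-\delta}.
\]
It satisfies
\[
\frac{rf'}f=j-\tau+\frac{c_je^\tau}{\tau^jw}.
\]
We use two facts from Sturm oscillation theory. The fiber has no eigenvalue $\le1$ if $f$ is positive and $f'>0$ on the outer circle. It has at most one such eigenvalue if no zero of $f$ is followed by a zero of $f'$.

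For $j=0$ we have $f>0$ and $w\sim c_0e^\tau/(2\tau)$ as $\tau\to\infty$, so that $rf'/f\sim\tau$. For large $m$ there is thus no eigenvalue $\le1$. The same is true for $j<0$, since $V_j>V_0$.

Let $j\ge1$. On $[\delta,j+1]$ we have $e^s\le e^\delta(s/\delta)^{j/4}$: this holds at both endpoints, and $s$ is a convex function of $\log s$. Consequently
\[
w\ge1-\tfrac23=\tfrac13\qquad\text{for }\delta\le\tau\le j+1 .
\]
By Lemma~\ref{lem:lyap}, the fiber has at most one eigenvalue $\le1$.

For $j=m+1$ the function $f$ is positive on the whole annulus, and on the outer circle
\[
\frac{rf'}f\ge1-\delta-\frac{3(m+1)\,\delta^{m+1}e^m}{m^{m+1}}>0
\]
for large $m$. So this fiber has no eigenvalue $\le1$. Neither have those with $j>m+1$, since $V_j>V_{m+1}$ in $\Omega$. Only the fibers $j=1,\dots,m$ can contribute, each at most once.
\end{proof}

\appendix

\section{Continuity of the map $p\mapsto B_p$}\label{app:B}

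The definition of $B_p$ gives $B_{pq}=B_pB_q$, and $B_c=1$ for $c>0$. For $\ell(\zeta)=\alpha\zeta-\gamma$ with $|\alpha|^2+|\gamma|^2=1$,
\[
B_\ell(\zeta)=\begin{cases}\dfrac\alpha{|\alpha|}\,\dfrac{\zeta-\gamma/\alpha}{1-\overline{(\gamma/\alpha)}\,\zeta},&|\gamma|\le|\alpha|,\\[2.5ex]-\gamma/|\gamma|,&|\gamma|\ge|\alpha|.\end{cases}
\]
The two expressions agree when $|\gamma|=|\alpha|$. So $B_\ell(\zeta)$ depends continuously on $(\alpha,\gamma)$ for each $\zeta\in\D$.

Let $p_i\to p\ne0$ be polynomials of degree at most $m$. Write $p_i=c_i\ell_{i,1}\cdots\ell_{i,m}$ with $c_i>0$ and with normalized factors as above, allowing $\alpha=0$. Every subsequence has a further subsequence along which $\ell_{i,j}\to\ell_j$ for all $j$. Along it $c_i\to c>0$ and $p=c\,\ell_1\cdots\ell_m$. Hence
\[
B_{p_i}(\zeta)=\prod_jB_{\ell_{i,j}}(\zeta)\longrightarrow\prod_jB_{\ell_j}(\zeta)=B_p(\zeta).
\]
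The limit does not depend on the subsequence, so the whole sequence converges.

\section{Ordering of the eigenvalues of the disk for small flux}\label{app:small}

Let $m\ge\max\{1,\Phi\}$. Suppose that
\begin{equation}\label{eq:crit}
\mu_{1,m}\le\mu_{1,-1}\qquad\text{and}\qquad\mu_{1,m}\le\mu_{2,j}\quad(0\le j<m).
\end{equation}
By \eqref{eq:order}, only $\mu_{1,0},\dots,\mu_{1,m-1}$ can then lie strictly below $\mu_{1,m}$. Hence $\lambda_{m+1}^{\beta,b}(\cB)\ge\mu_{1,m}$. For $\beta=0$ these $m$ eigenvalues do lie below $\mu_{1,m}$, by Proposition~\ref{prop:S}\,(i) and \eqref{eq:order}, and so equality holds. We now treat $m\le4$ and $m-1\le\Phi\le m$.

\subsection*{The case $m=1$}
Here we allow $|\beta|R\le1-\Phi$. The first condition in \eqref{eq:crit} follows from \eqref{eq:order}. Let $j_{0,1}$ be the first positive zero of the Bessel function $\mathsf J_0$. Since $V_1\le r^{-2}$ and $\beta\le1/R$, we have
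\[
\mu_{1,1}^{\beta,b}\le\mu_{1,1}^{1/R,0}=j_{0,1}^2/R^2,
\]
the last eigenfunction being $\mathsf J_1(j_{0,1}r/R)$. The eigenfunction of $\mu_{2,0}$ vanishes inside $(0,R)$, and $V_0\ge0$. Hence $\mu_{2,0}>j_{0,1}^2/R^2$.

\subsection*{The cases $m=2$ and $m=3$}
From now on $\beta=0$. Let $f_j=(j+1-\tau)g_j$ be the solution \eqref{eq:explicit} with $\mu=3b$. Then
\[
\frac{rf_j'}{f_j}=j-\tau+\frac{2\tau}{\tau-j-1}.
\]
For $j+1<\tau<3$ this is positive, because $(\tau-j)(\tau-j-1)\le\tau(\tau-1)<2\tau$. So the zero of $f_j$ is not followed by a zero of $f_j'$ in $\{\tau<3\}$. By Sturm oscillation theory, $\mu_{2,j}\ge3b$ for all $j\ge0$ whenever $\Phi\le3$.

It remains to show that $\mu_{1,m}\le\min\{3b,\mu_{1,-1}\}$. For fixed $R$, the potential $V_m$ decreases with $b$ as long as $\Phi\le m$, while $V_{-1}$ increases. It therefore suffices to consider $\Phi=m-1$.

For $m=2$ and $\Phi=1$, the function $f_2$ is positive and $f_2'(R)=0$. Thus $\mu_{1,2}=3b$. Also $\mu_{1,-1}=\mu_{1,1}+2b=3b$, by Proposition~\ref{prop:S}\,(i).

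For $m=3$ and $\Phi=2$, we have $T_3(2)>\frac12+\frac15+\frac1{15}>\frac34$. So \eqref{eq:trial} gives $\mu_{1,3}<\frac73b$. The bounded solution of \eqref{eq:ode} with angular momentum $1$ and $\mu=b/3$ is
\[
f=g_1\sum_{n\ge0}\kappa_n\tau^n,\qquad\kappa_0=1,\qquad\kappa_n=\frac{n-\frac23}{n(n+1)}\,\kappa_{n-1}.
\]
It is positive, and
\[
e^{\tau/2}f'=1-\frac\tau2+\sum_{n\ge2}\big((2n+1)\kappa_n-\kappa_{n-1}\big)\tau^n .
\]
All coefficients in the last sum are positive, so $f'(R)>0$. Hence $\mu_{1,1}>b/3$, that is, $\mu_{1,-1}>\frac73b$.

\subsection*{The case $m=4$}
For $3\le\Phi\le4$ we have $T_4(\Phi)>\frac35+\frac3{10}+\frac9{70}>1$. Thus $\mu_{1,4}\le2b$ by \eqref{eq:trial}, and the proof of Proposition~\ref{prop:order}\,(i) gives $\lambda_5^b(\cB)=\mu_{1,4}$.

\begin{thebibliography}{FFGKS}

\bibitem[AC]{AC} Y.~Aharonov and A.~Casher, Ground state of a spin-$\frac12$ charged particle in a two-dimensional magnetic field, \emph{Phys. Rev. A} \textbf{19} (1979), 2461--2462.

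\bibitem[AS]{AS} D.~Aharonov and H.~S.~Shapiro, Domains on which analytic functions satisfy quadrature identities, \emph{J. Analyse Math.} \textbf{30} (1976), 39--73.

\bibitem[Ba]{Ba} M.~Baur, Exact eigenvalue counts for the disk II: Neumann boundary conditions, arXiv:2612.37513.

\bibitem[Bo]{Bo} M.-H.~Bossel, Membranes \'elastiquement li\'ees: extension du th\'eor\`eme de Rayleigh--Faber--Krahn et de l'in\'egalit\'e de Cheeger, \emph{C. R. Acad. Sci. Paris S\'er. I} \textbf{302} (1986), 47--50.

\bibitem[CLPS]{CLPS} B.~Colbois, C.~L\'ena, L.~Provenzano and A.~Savo, A reverse Faber--Krahn inequality for the magnetic Laplacian, arXiv:2403.11336.

\bibitem[CPS]{CPS} B.~Colbois, L.~Provenzano and A.~Savo, Isoperimetric inequalities for the magnetic Neumann and Steklov problems with Aharonov--Bohm magnetic potential, arXiv:2201.11100.

\bibitem[DKL]{DKL} C.~Dietze, A.~Kachmar and V.~Lotoreichik, Isoperimetric inequalities for inner parallel curves, arXiv:2311.18413.

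\bibitem[E]{E} L.~Erd\H{o}s, Rayleigh-type isoperimetric inequality with a homogeneous magnetic field, \emph{Calc. Var. Partial Differential Equations} \textbf{4} (1996), 283--292.

\bibitem[FFGKS]{FFGKS} S.~Fournais, R.~L.~Frank, M.~Goffeng, A.~Kachmar and M.~Sundqvist, Counting negative eigenvalues for the magnetic Pauli operator, \emph{Duke Math. J.} \textbf{174} (2025).

\bibitem[FH]{FH} S.~Fournais and B.~Helffer, Inequalities for the lowest magnetic Neumann eigenvalue, \emph{Lett. Math. Phys.} \textbf{109} (2019), 1683--1700.

\bibitem[FL]{FL} P.~Freitas and R.~S.~Laugesen, From Steklov to Neumann and beyond, via Robin: the Szeg\H{o} way, \emph{Canad. J. Math.} \textbf{72} (2020), 1024--1043.

\bibitem[GNP]{GNP} A.~Girouard, N.~Nadirashvili and I.~Polterovich, Maximization of the second positive Neumann eigenvalue for planar domains, \emph{J. Differential Geom.} \textbf{83} (2009), 637--662.

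\bibitem[KL]{KL} A.~Kachmar and V.~Lotoreichik, On the isoperimetric inequality for the magnetic Robin Laplacian with negative boundary parameter, arXiv:2108.05256.

\bibitem[PoS]{PoS} G.~P\'olya and G.~Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, 1951.

\bibitem[PS]{PS} L.~Provenzano and A.~Savo, On the isoperimetric inequality for the first positive Neumann eigenvalue on the sphere, arXiv:2603.04236.

\bibitem[S]{S} G.~Szeg\H{o}, Inequalities for certain eigenvalues of a membrane of given area, \emph{J. Rational Mech. Anal.} \textbf{3} (1954), 343--356.

\bibitem[W]{W} H.~F.~Weinberger, An isoperimetric inequality for the $N$-dimensional free membrane problem, \emph{J. Rational Mech. Anal.} \textbf{5} (1956), 633--636.

\end{thebibliography}

\end{document}
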